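\documentclass{amsart}

\usepackage{MnSymbol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Ideals of Almost Bipartite Graphs]{Ideals of Almost Bipartite Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The independent sets of a graph define a toric ideal. Engstr\"om and Nor\'en proved that it has a quadratic square-free Gr\"obner basis if the graph can be made bipartite by deleting a vertex. We give a short and self-contained proof, with an explicit basis and an explicit reverse lexicographic order. The main tool is an exchange lemma for chains of sets. It writes the required Markov step in terms of unions and intersections, so that independence is preserved automatically.
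\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{almost bipartite} if deleting some vertex leaves a bipartite graph. In their paper on ideals of graph homomorphisms, Engstr\"om and Nor\'en \cite[Theorem 8.1]{EN} showed that for such a graph $G$ the toric ideal $I_{G\rightarrow\downspoon}$ of independent sets has a quadratic square-free Gr\"obner basis. The result covers all cycles, and Matsuda, Ohsugi and Shibata~\cite{MOS} applied it to ring graphs. The original proof, which is the only one we know of, starts from a separate theorem for bipartite graphs and continues with six lemmas, a recursively defined normal form, and an induction. In this paper we derive the full theorem from one lemma about chains of sets. No induction is needed, and the bipartite theorem is a special case rather than an ingredient.

\subsection{An overview of the paper}

Section~\ref{sec:toric} contains the standard criterion for recognizing a Gr\"obner basis of a toric ideal.

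In Section~\ref{sec:independent} we complement one side of the bipartition. The independent sets avoiding the extra vertex then form a distributive lattice, and those containing it form an interval of the same lattice. For bipartite graphs this translation is known. It appears in Section~10 of \cite{EN}, and a related one is due to Herzog and Hibi~\cite{HH}.

The theorem is proved in Section~\ref{sec:almost}. From \cite{EN} we keep the division into uncovered, covered and mixed binomials, and the plan of sorting two monomials in a fiber and comparing them to find a mixed step. The first two kinds of binomials are the relations of Hibi~\cite{hibi}. The new part is Lemma~\ref{lemma:exchange}, which finds the mixed step by maximizing one function and gives a closed formula for it.

The closest arguments that we know of outside \cite{EN} are those of Hibi and Matsuda~\cite{HM}, and Chappell, Friedl and Sanyal~\cite{CFS}, for polytopes built from two posets. They also add mixed quadrics to two families of Hibi relations and use a reverse lexicographic order, and in \cite{HM} an extremal element is chosen among those where two monomials disagree. Their theorems require the posets to have a common linear extension. In our situation the two orders would be opposite on the non-neighbors of the extra vertex, so that hypothesis fails in general. None of these results is used in the proof.

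\section{Toric ideals and their fibers}\label{sec:toric}

All polynomial rings are over an arbitrary field $\mathbf{k}$. Let $\Phi$ be a $\mathbf{k}$-algebra homomorphism of polynomial rings that takes variables to monomials, and let $I$ be its kernel. A \emph{fiber} is the set of all monomials with a given image. Fix a monomial order and a finite set $\mathcal{B}$ of binomials in $I$. A monomial is a \emph{sink} if it is not divisible by the initial monomial of any element of $\mathcal{B}$. The following criterion is well known; see Sturmfels~\cite{sturmfels} for background.

\begin{lemma}\label{lemma:sink}
If no fiber contains two different sinks, then $\mathcal{B}$ is a Gr\"obner basis of $I$.
\end{lemma}
\begin{proof}
The remainder of any $f\in I$ on division by $\mathcal{B}$ lies in $I$ and is a linear combination of sinks. Their images are distinct monomials, so the remainder is zero.
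\end{proof}

We use a degree reverse lexicographic order. Of two monomials with the same degree and no common variable, the smaller one is the one containing the smallest of their variables.

\section{Lattices from independent sets}\label{sec:independent}

Let $G$ be a finite graph, and let $\downspoon$ be an edge with a loop at one end. A homomorphism $G\rightarrow\downspoon$ amounts to an independent set $S$ of $G$, the preimage of the unlooped vertex. The polynomial ring $R_{G\rightarrow\downspoon}$ has a variable $r_S$ for each such set, and $I_{G\rightarrow\downspoon}$ is the kernel of
\[ r_S\longmapsto s\prod_{u\in S}t_u. \]
Thus the fiber of a monomial is given by its degree $k$ and, for each vertex $u$, the number $d_u$ of its factors $r_S$ with $u\in S$.

This is the description used in \cite{EN} from Lemma~7.1 on. The ideal is first defined there by recording instead the trace $S\cap e$ on every edge $e$. On an edge $uw$ the three traces occur $d_u$, $d_w$ and $k-d_u-d_w$ times, so the fibers are the same.\footnote{Isolated vertices are counted, as in \cite[Lemma 7.1]{EN}. Read literally, the edge map does not see them. They then only duplicate variables, and one appends the linear binomials identifying the duplicates to the basis for the graph without its isolated vertices.}

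From now on $G$ is almost bipartite: its vertex set is the disjoint union of $\{v\}$ and two independent sets $V_1$ and $V_2$. Put $W=V_1\cup V_2$, let $N(v)$ be the neighborhood of $v$, and define
\begin{align*}
\mathcal{L}&=\{Z\subseteq W \mid a\in Z\Rightarrow b\in Z \text{ for all edges $ab$ with $a\in V_1$, $b\in V_2$}\},\\
\mathcal{M}&=\{Z\in\mathcal{L}\mid N(v)\cap V_2\subseteq Z\subseteq W\setminus (N(v)\cap V_1)\}.
\end{align*}
If $v$ has a loop, set $\mathcal{M}=\emptyset$ instead.

\begin{lemma}\label{lemma:lattice}
The map $S\mapsto (S\cap V_1)\cup(V_2\setminus S)$ is a bijection from the independent sets avoiding $v$ to $\mathcal{L}$, and from those containing $v$ to $\mathcal{M}$. Both families are closed under unions and intersections, and a member of $\mathcal{L}$ that lies between two members of $\mathcal{M}$ is in $\mathcal{M}$.
\end{lemma}
\begin{proof}
If $Z$ is the image of $S$, then $a\in Z\Rightarrow b\in Z$ says that $a$ and $b$ are not both in $S$, and the two inclusions defining $\mathcal{M}$ say that $S$ avoids $N(v)$. The other claims are immediate from the form of these conditions.
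\end{proof}

Accordingly we rename the variables: $r^\circ_X$ with $X\in\mathcal{L}$ for the independent sets avoiding $v$, and $r^\bullet_Y$ with $Y\in\mathcal{M}$ for those containing $v$. The \emph{counting function} of a list of subsets of $W$ assigns to each $u\in W$ the number of sets in the list that contain $u$. For a monomial
\begin{equation}\label{eq:monomial}
m=r^\circ_{X_1}\cdots r^\circ_{X_p}\,r^\bullet_{Y_1}\cdots r^\bullet_{Y_q},
\end{equation}
let $x$ be the counting function of the $X_i$ and $y$ that of the $Y_j$. Then $k=p+q$ and $d_v=q$, while $d_u$ equals $x(u)+y(u)$ on $V_1$ and $k-x(u)-y(u)$ on $V_2$. Hence
\begin{equation}\label{eq:fiber}
\text{two monomials share a fiber if and only if they have the same $p$, $q$, $x+y$.}
\end{equation}

\section{A Gr\"obner basis for almost bipartite graphs}\label{sec:almost}

Order the variables so that every $r^\circ_X$ is smaller than every $r^\bullet_Y$, and within each kind so that sets of smaller cardinality give smaller variables. Ties are broken arbitrarily. Take the induced degree reverse lexicographic order.

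\begin{theorem}\label{thm:main}
For every almost bipartite graph $G$ there is a quadratic square-free Gr\"obner basis of $I_{G\rightarrow\downspoon}$. With respect to the order above, one is given by the binomials
\begin{align}
&r^\circ_{X}r^\circ_{X'}-r^\circ_{X\cap X'}r^\circ_{X\cup X'}, && X,X'\in\mathcal{L}\text{ incomparable},\label{eq:uncovered}\\
&r^\bullet_{Y}r^\bullet_{Y'}-r^\bullet_{Y\cap Y'}r^\bullet_{Y\cup Y'}, && Y,Y'\in\mathcal{M}\text{ incomparable},\label{eq:covered}\\
&r^\circ_{X}r^\bullet_{Y}-r^\circ_{X\setminus E}r^\bullet_{Y\cup E}, && \emptyset\neq E\subseteq X\setminus Y,\label{eq:mixed}
\end{align}
where in the last line $X,\,X\setminus E\in\mathcal{L}$ and $Y,\,Y\cup E\in\mathcal{M}$.
\end{theorem}

The proof rests on the following lemma, which does not involve the graph.

\begin{lemma}\label{lemma:exchange}
Let
\[
X_1\supseteq\cdots\supseteq X_p,\quad Y_1\supseteq\cdots\supseteq Y_q,\quad
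X'_1\supseteq\cdots\supseteq X'_p,\quad Y'_1\supseteq\cdots\supseteq Y'_q
\]
be chains of subsets of a finite set $W$, whose counting functions satisfy $x+y=x'+y'$. If $x(u)>x'(u)$ for some $u$, then there are indices $i,j$ and a non-empty set $E\subseteq X_i\setminus Y_j$ such that
\begin{equation}\label{eq:exchange}
X_i\setminus E=X_i\cap(Y_j\cup X'_i)\qquad\text{and}\qquad Y_j\cup E=Y_j\cup(X_i\cap Y'_j).
\end{equation}
\end{lemma}
\begin{proof}
A chain consists of the level sets of its counting function: $X_i=\{w\mid x(w)\geq i\}$, and likewise for the other three. In the non-empty set
\[ U=\{w\mid x(w)>x'(w)\}=\{w\mid y(w)<y'(w)\} \]
choose $u$ with $x(u)-y(u)$ maximal. Put $i=x(u)$ and $j=y(u)+1$. These are valid indices, since $i>x'(u)\geq0$ and $j\leq y'(u)\leq q$. Let $D=X_i\setminus Y_j$ and $E=D\cap U$, so that $u\in E$. Every $w\in D$ has $x(w)\geq i$ and $y(w)\leq j-1$, and there are two cases.
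\begin{itemize}
\item[1.] If $w\in U$, then both inequalities are equalities by the choice of $u$. Hence $x'(w)<i$ and $y'(w)\geq j$, that is, $w\notin X'_i$ and $w\in Y'_j$.
\item[2.] If $w\notin U$, then $x'(w)\geq x(w)\geq i$ and $y'(w)\leq y(w)<j$, that is, $w\in X'_i$ and $w\notin Y'_j$.
\end{itemize}
Therefore $E=D\setminus X'_i$ and $E=D\cap Y'_j$. Substituting these two expressions in $X_i\setminus E$ and $Y_j\cup E$, respectively, gives \eqref{eq:exchange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed binomials are in $I_{G\rightarrow\downspoon}$ by \eqref{eq:fiber}. Each has four distinct variables, of which the one written third is the smallest. So they are square-free, and the first monomial of each is its initial monomial.

By Lemma~\ref{lemma:sink} it is enough to rule out two different sinks $m$ and $m'$ in one fiber. Write $m$ as in \eqref{eq:monomial}, and use primes for the sets and counting functions of $m'$. By \eqref{eq:fiber} they have the same $p$ and $q$, and $x+y=x'+y'$. Because of \eqref{eq:uncovered} and \eqref{eq:covered}, any two sets of the same kind in a sink are comparable, so all four lists can be arranged as decreasing chains. A chain is determined by its length and its counting function. Hence $x\neq x'$, and after possibly interchanging $m$ and $m'$ we have $x(u)>x'(u)$ for some $u$.

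Take $i$, $j$ and $E$ from Lemma~\ref{lemma:exchange}. By \eqref{eq:exchange} the sets $X_i\setminus E$ and $Y_j\cup E$ are formed from members of $\mathcal{L}$ by unions and intersections, so they are in $\mathcal{L}$. The second one lies between $Y_j$ and $Y_j\cup Y'_j$, so it is in $\mathcal{M}$ by Lemma~\ref{lemma:lattice}. Thus the divisor $r^\circ_{X_i}r^\bullet_{Y_j}$ of $m$ is the initial monomial of a binomial \eqref{eq:mixed}, and $m$ is not a sink after all.
\end{proof}

Adding a looped vertex $v$ to a bipartite graph does not change its independent sets. Then $\mathcal{M}$ is empty and only \eqref{eq:uncovered} remains, which is the basis for bipartite graphs in \cite[Section 7.3]{EN}. The usual algebraic consequences also follow.

\begin{corollary}
For an almost bipartite graph $G$, the ring $R_{G\rightarrow\downspoon}/I_{G\rightarrow\downspoon}$ is normal, Cohen--Macaulay and Koszul.
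\end{corollary}
\begin{proof}
The quotient by a homogeneous toric ideal with a square-free initial ideal is normal \cite[Chapter 13]{sturmfels}, a normal affine semigroup ring is Cohen--Macaulay \cite{hochster}, and the quotient by a homogeneous ideal with a quadratic Gr\"obner basis is Koszul \cite{anick}.
\end{proof}

\begin{example}
Let $G$ be the cycle on the vertices $1,2,3,4,5$ in this order, with $v=1$, $V_1=\{2,4\}$ and $V_2=\{3,5\}$. Writing sets as strings, we have
\[ \mathcal{L}=\{\emptyset,3,5,23,35,235,345,2345\},\qquad \mathcal{M}=\{5,35,345\}. \]
There are five incomparable pairs in $\mathcal{L}$ and none in $\mathcal{M}$. The basis consists of the five corresponding binomials \eqref{eq:uncovered} and the five mixed ones
\begin{gather*}
r^\circ_{3}r^\bullet_{5}-r^\circ_{\emptyset}r^\bullet_{35},\qquad
r^\circ_{35}r^\bullet_{5}-r^\circ_{5}r^\bullet_{35},\qquad
r^\circ_{345}r^\bullet_{35}-r^\circ_{35}r^\bullet_{345},\\
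r^\circ_{2345}r^\bullet_{35}-r^\circ_{235}r^\bullet_{345},\qquad
r^\circ_{345}r^\bullet_{5}-r^\circ_{5}r^\bullet_{345}.
\end{gather*}
The last one has $E=\{3,4\}$, and its two monomials make up an entire fiber. So, in contrast to the mixed quadrics of \cite{HM}, it is not enough to move one element at a time.
\end{example}

\end{document}
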